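\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\lib}{\mathbb L}
\newcommand{\bq}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Recovery and detection of higher order Whitehead products by $L_\infty$ structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a free differential graded Lie algebra, every higher order Whitehead product is a transferred $L_\infty$ bracket of its arguments, provided these minimally generate a Lie subalgebra of the homology. We classify the linear dependences among the arguments under which such a recovery remains possible. We also prove that a non empty Whitehead product set of order $k$ contains the corresponding bracket of some minimal $L_\infty$ model if $k\le4$, and that this fails for every $k\ge5$.
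\end{abstract}

\section{Introduction}

Let $Y$ be a simply connected space and let $x_j\in\pi_{n_j}(Y)$, $j=1,\dots,k$. Each extension of these maps from the wedge of the spheres to their fat wedge meets an obstruction on the top cell of the product. These obstructions form Porter's $k$th order Whitehead product set $[x_1,\dots,x_k]_W\subset\pi_{N-1}(Y)$, where $N=n_1+\dots+n_k$ \cite{Porter}. Rationally, $Y$ can be replaced by a reduced differential graded Lie algebra (DGL) $L$ \cite{Quillen}, and the set becomes a subset of $H_{N-2}$, where $H=H(L)$ \cite{Allday,Tanre}.

The space $H$ also carries the brackets $\{\ell_i\}$ of the {\em minimal models} of $L$. These are the minimal $L_\infty$ structures on $H$ which map to $L$ by a quasi-isomorphism inducing the identity of $H$. Each homotopy retract of $L$ onto $H$ produces one by transfer. Put $\epsilon=(-1)^{\sum_i(k-i)|x_i|}$. In the terminology of \cite{BMM}, a minimal model {\em recovers} $x\in[x_1,\dots,x_k]_W$ if $\epsilon\,\ell_k(x_1,\dots,x_k)=x$, and it {\em detects} the Whitehead product set if it recovers one of its elements.

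Belch\'\i, Buijs, Moreno-Fern\'andez and Murillo proved that a retract recovers $x$ whenever it is {\em adapted} to $x$ \cite[Thm.~3.3]{BBMM}, but gave no general criterion for such a retract to exist. They also proved that every retract detects a non empty set if $\ell_i=0$ for $i\le k-2$ \cite[Thm.~3.5]{BBMM}. Massey products were treated next in \cite{BMM}, which includes products that no retract recovers. Markl \cite{Markl} showed that a strictly defined Massey product, under a linear independence assumption, is the set of values of $m_k$ over all minimal models. For algebras over a Koszul operad, Flynn-Connolly and Moreno-Fern\'andez \cite[Thm.~B]{FM} proved, again under a linear independence hypothesis, that each Massey product is recovered by some minimal model. That model need not come from a retract of the given algebra.

Our first result removes the adaptedness hypothesis for Quillen models, that is, for free reduced DGL's (see Theorem \ref{indep}).

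\begin{theorem}\label{A}
Let $L$ be a Quillen model and assume that none of $x_1,\dots,x_k\in H$ lies in the Lie subalgebra generated by the others. Then every $x\in[x_1,\dots,x_k]_W$ has an adapted homotopy retract of $L$, for which
$$\epsilon\,\ell_k(x_1,\dots,x_k)=x.$$
\end{theorem}

Freeness cannot be dropped, and the hypothesis on the classes cannot be weakened to linear independence. For dependent classes, which include the basic case $[y,\dots,y]_W$, we give a complete answer (see Theorem \ref{class}).

\begin{theorem}\label{B}
Let $x_1,\dots,x_k$, $k\ge3$, be non zero vectors spanning a positively graded space $X$. The following are equivalent.
\begin{itemize}
\item[{\rm(i)}] For every reduced DGL with $X\subset H$, each element of $[x_1,\dots,x_k]_W$ is recovered by some minimal model.
\item[{\rm(ii)}] For every Quillen model $L$ with $X\subset H$ and $X\cap[X,X]=0$, each element of $[x_1,\dots,x_k]_W$ is recovered by some homotopy retract of $L$.
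\item[{\rm(iii)}] The $x_j$ are linearly independent; or they are dependent, of the same odd degree, and any $k-1$ of them are independent; or $k=3$ and those of even degree are independent.
\end{itemize}
\end{theorem}

We then turn to detection. The vanishing hypothesis of \cite{BBMM} can be replaced by the weaker one that the product is {\em strictly defined}, meaning that all proper subfamilies have Whitehead product set $\{0\}$. This is the condition used in \cite{Markl}, and we show that in its absence the bracket is arbitrary (see Theorem \ref{dich} for a more general statement).

\begin{theorem}\label{C}
Let $[x_1,\dots,x_k]_W$ be non empty. If it is strictly defined, every minimal model detects it. If it is not, and the $x_j$ have linearly independent Hurewicz images, then every element of $H_{N-2}$ equals $\epsilon\,\ell_k(x_1,\dots,x_k)$ for some minimal model.
\end{theorem}

Finally, one may ask whether, with no hypothesis at all, {\em some} minimal model detects a given product. The answer depends on the order (see Theorem \ref{four} and Example \ref{five}).

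\begin{theorem}\label{D}
For $k\le4$, every non empty Whitehead product set of order $k$ is detected by some minimal model. For each $k\ge5$ there is a set $[x_1,\dots,x_k]_W$ consisting of one non zero class and such that $\ell_k(x_1,\dots,x_k)=0$ in every minimal model.
\end{theorem}

All minimal models of $L$ are transferred from one canonical Quillen model (Proposition \ref{universal}), so the last two results are also statements about homotopy retracts.

\section{Preliminaries}

We work over $\bq$, elements are homogeneous, $k\ge3$, and all DGL's are reduced, that is, concentrated in positive degrees. Our general references are \cite{FHT} and \cite{LV}.

We write $\Lambda M$ for the cofree cocommutative coalgebra on $M$, and its words by juxtaposition. Its primitive elements are those of $M$. If $D=\bq\oplus D^+$ is a connected cocommutative coalgebra, a degree zero map $t\colon D^+\to M$ is the corestriction of a unique coalgebra morphism $e^t\colon D\to\Lambda M$. An $L_\infty$ structure on $H$ is a codifferential $\delta$ on $\Lambda sH$. We denote its corestriction by $h\colon\Lambda^+sH\to sH$. With the conventions of \cite{BBMM},
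$$\epsilon\,\ell_k(x_1,\dots,x_k)=s^{-1}h(sx_1\cdots sx_k).$$

The Quillen chains on a DGL $L$ form the differential graded coalgebra (DGC) $\cC(L)=(\Lambda sL,\delta)$. Here the corestriction of $\delta$ is the sum of a linear part $\bar\partial(sa)=-s\partial a$ and a quadratic part given by the bracket. For $t\colon D^+\to sL$, let $\lambda_t$ be the composite of $e^t$ with this quadratic part. Then $e^t\colon(D,\delta)\to\cC(L)$ is a DGC morphism if and only if
\begin{equation}\label{tw}
\bar\partial t+\lambda_t=t\delta .
\end{equation}
When $D^+$ lies in degrees $\ge2$, these morphisms correspond to DGL morphisms $\cL(D)\to L$, where $\cL(D)=(\lib(s^{-1}D^+),\partial)$. The linear part of $\partial$ comes from $\delta$. Its quadratic part comes from the reduced diagonal, and vanishes on $s^{-1}c$ only if $c$ is primitive. The counit $\cL\cC(L)\to L$ is a quasi-isomorphism \cite[\S22]{FHT}.

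We need the graded Shirshov--Witt theorem \cite[\S21(c)]{FHT}: {\em a graded subalgebra $M$ of a free reduced graded Lie algebra is free, on any graded complement of $[M,M]$.}

A {\em homotopy retract} of $L$ is a decomposition $L=A\oplus\partial A\oplus C$, where $A$ is a complement of the cycles and $C$ is a space of cycles mapping isomorphically onto $H$. It determines an inclusion $i\colon sH\cong sC\to sL$, a projection $q\colon sL\to sH$, and a homotopy $K$ which inverts $\bar\partial\colon sA\to s\partial A$ and vanishes on $sA\oplus sC$. The transferred structure on $H$ and the quasi-isomorphism $e^t\colon(\Lambda sH,\delta)\to\cC(L)$ are given by the recursion
\begin{equation}\label{rec}
t|_{sH}=i,\qquad t(c)=-K\lambda_t(c),\quad h(c)=q\lambda_t(c)\quad\text{for }c\in\Lambda^{\ge2}sH,
\end{equation}
whose expansion is the usual sum over trees. There is also a DGC morphism $\cC(L)\to(\Lambda sH,\delta)$ extending $q$, see \cite[\S10.3]{LV} or \cite[Thm.~2.1]{BBMM}.

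Composing with this last morphism shows that any two minimal models are related by an isomorphism whose linear part is the identity (compare \cite{Markl}). Thus, if $\delta$ is one of them, the minimal models are exactly the codifferentials
$$\delta_F=(e^F)^{-1}\,\delta\,e^F,$$
where $F\colon\Lambda^+sH\to sH$ has degree zero and $F|_{sH}=\mathrm{id}$. We write $h_F$ for the corestriction of $\delta_F$. Since $e^F$ fixes the primitives,
\begin{equation}\label{conj}
h_F(c)=he^F(c)\quad\text{whenever $\delta_F(c)$, or equivalently $\delta e^F(c)$, is primitive.}
\end{equation}

\begin{proposition}\label{universal}
Every minimal model of $L$ is transferred along some homotopy retract of $\cL\cC(L)$.
\end{proposition}

\begin{proof}
Let $G\colon(\Lambda sH,\delta)\to\cC(L)$ be a quasi-isomorphism inducing the identity of $H$. It is injective, as it is so on primitives. Its composite with the unit $\cC(L)\to\cC\cL\cC(L)$ is $e^t$, where $s^{-1}t(c)$ is, up to sign, the generator $s^{-1}G(c)$. If $0\ne c\in\Lambda^{\ge2}sH$, then $G(c)$ is not primitive, so $t(c)$ is not a cycle. We may therefore choose a retract with $sC=t(sH)$ and $sA\supset t(\Lambda^{\ge2}sH)$. Then $Kt=0$ and $qt$ is the projection onto $sH$. Applying $K$ and $q$ to (\ref{tw}) gives (\ref{rec}).
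\end{proof}

Now fix $x_1,\dots,x_k\in H$ and let $X$ be their span. Put $n_j=|x_j|+1\ge2$ and $N=\sum n_j$. For $I=\{i_1<\dots<i_p\}\subset[k]=\{1,\dots,k\}$ write
$$n_I=\sum_{j\in I}n_j,\qquad x_I=sx_{i_1}\cdots sx_{i_p}\in\Lambda sH,\qquad f=x_{[k]}.$$
Observe that $f\neq0$ exactly when all $x_j$ are non zero and those of even degree are linearly independent.

Let $P\subset\Lambda(e_1,\dots,e_k)$, $|e_j|=n_j$, be the subcoalgebra spanned by the square free words $e_I$, and let $P'$ be spanned by those with $I\ne[k]$. These are the homology coalgebras of the product and of the fat wedge of the spheres $S^{n_j}$. Moreover, $\cL(P)$ and $\cL(P')$ are Quillen models of these spaces \cite[\S V.2]{Tanre}. The dual of $P$ is the algebra
$$E=\Lambda(\alpha_1,\dots,\alpha_k)/(\alpha_1^2,\dots,\alpha_k^2).$$
Let $\pi\colon P\to\Lambda sH$ be the coalgebra morphism $e_I\mapsto x_I$.

Let $M$ be either $L$ or one of its minimal models. A {\em defining system} in $M$ (compare \cite{Allday,Retakh}) is a degree zero map $t\colon(P')^+\to sM$ such that each $t(e_j)$ is a cycle representing $sx_j$ and $he^t(e_I)=0$ for all $\emptyset\ne I\subsetneq[k]$. Extend $t$ by $t(e_{[k]})=0$. From
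\begin{equation}\label{coder}
\delta e^t(e_I)=\sum_{\emptyset\ne J\subset I}\pm\,he^t(e_J)\;e^t(e_{I\setminus J})
\end{equation}
we see that the equations amount to $\delta e^t(P')=0$, and that $\delta e^t(e_{[k]})$ is then a primitive cycle. Its desuspended class is the {\em value} of $t$. Another choice of $t(e_{[k]})$ would only add a boundary.

Defining systems in $L$ are DGL morphisms $\cL(P')\to L$, and their values form
$$\cW=[x_1,\dots,x_k]_W.$$
This fixes our sign convention for the attaching map. Composition with an $L_\infty$ morphism takes defining systems to defining systems and acts on values through its linear part. As there are such morphisms in both directions, $\cW$ can be computed in any minimal model.

We write $\cW_I$, $|I|\ge2$, for the Whitehead product set of the subfamily indexed by $I$. If $\cW\neq\emptyset$, then $0\in\cW_I$ for all proper $I$. In particular $[x_i,x_j]=0$ for $i\ne j$. By the Jacobi identity, the commutator of the subalgebra generated by $X$ is then $[X,X]$, and it is spanned by the squares $[x_j,x_j]$. Finally, put
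$$\cB=\{\epsilon\,\ell_k(x_1,\dots,x_k)\mid\{\ell_i\}\text{ a minimal model of }L\}\subset H_{N-2}.$$

\begin{definition}
A defining system $t$ is {\em symmetric} if $t=F\pi$ for some linear map $F$ on $\pi(P')^+$.
\end{definition}

\begin{lemma}\label{basic}
{\rm(i)} If $f=0$ and $\cW\ne\emptyset$, then $\cB=\{0\}\subset\cW$.

{\rm(ii)} The value of a symmetric defining system in a minimal model belongs to $\cB$.

{\rm(iii)} If $\delta f$ is not primitive for some minimal model $\delta$, then $\cB=H_{N-2}$.

{\rm(iv)} Let $k\le4$, $f\neq0$, and assume that the distinct classes among the $x_j$ are linearly independent. If a minimal model has a defining system, it has a symmetric one. For $k=3$, this can be chosen with the same value.
\end{lemma}

\begin{proof}
(i) Clearly $\cB=\{0\}$. After reordering, $x_k=\sum_{j<k}c_jx_j$, where $c_j=0$ unless $n_j=n_k$ is odd. Hence $\alpha_j\mapsto\alpha_j+c_j\alpha_k$ for $j<k$, and $\alpha_k\mapsto0$, define an endomorphism of $E$. Its dual $\rho\colon P\to P$ takes values in $P'$, fixes $e_j$ for $j<k$, and sends $e_k$ to $\sum c_je_j$. If $t$ is a defining system in a minimal model, then $\delta e^t\rho=0$. So $t\rho$ gives a defining system with value $0$.

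(ii) Let $t=F\pi$ have value $x$. Extend $F$ to $\Lambda^+sH$ with $F|_{sH}=\mathrm{id}$ and $F(f)=0$. Then $\delta e^F(f)=sx$, and (\ref{conj}) gives $h_F(f)=sx$.

(iii) Write $\delta f=h(f)+g$ with $0\ne g\in\Lambda^{\ge2}sH$, and let $w\in(sH)_{N-1}$. Choose $F$ such that $F|_{sH}=\mathrm{id}$, $F(g)=w$, and $F$ vanishes on $\Lambda^{\ge2}sH$ outside degree $N-1$. No word $x_I$ has degree $N-1$, so $e^F(f)=f$. The corestriction of the minimal model $e^F\delta(e^F)^{-1}$ therefore sends $f$ to $F(\delta f)=h(f)+w$, and $w$ is arbitrary.

(iv) Since $f\ne0$, only classes with $n_j$ even are repeated. The group of permutations of equal classes thus acts on $P$, fixing $e_{[k]}$, and so it acts on defining systems without changing their values. In a minimal model $t(e_j)=sx_j$. For $k\le4$ the equations are affine in the remaining unknowns, and for $k=3$ so is the value. Average $t$ over the group. The result factors through $\pi$, because words $x_I$ coming from different orbits are linearly independent.
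\end{proof}

\section{Whitehead products recovered by $L_\infty$ structures}

The existence of adapted retracts rests on the following injectivity property.

\begin{proposition}\label{inj}
Let $L$ be a Quillen model and let $D\subset\Lambda sX$ be a subcoalgebra containing $sX$, with zero differential. Let $\phi\colon\cL(D)\to L$ be a DGL morphism sending each generator $x\in X$ to a cycle which represents it. Assume that
\begin{itemize}
\item[$(*)$] no non zero class of $X$ is represented by $\phi(\gamma)$ with $\gamma$ a decomposable cycle of $\cL(D)$.
\end{itemize}
Then $\phi$ is injective.
\end{proposition}

\begin{proof}
Put $U=s^{-1}D^+$ and $M=\operatorname{Im}\phi$. By the Shirshov--Witt theorem it suffices to show that the surjection $U\to M/[M,M]$ is injective. Otherwise, take $u\neq0$ of minimal degree $p$ in its kernel. Then $U_{<p}$ maps injectively to a free generating space of $M$, so $\phi$ is injective in degrees less than $p$.

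Write $\phi(u)=\phi(\gamma)$ with $\gamma$ decomposable. The element $\partial(u-\gamma)$ has degree $p-1$ and lies in $\ker\phi$, so it is zero. As $\partial$ raises bracket length by exactly one, $\partial u=0$ and $\partial\gamma=0$. The first equality says that $su$ is primitive, that is, $u\in X$. This class is represented by $\phi(\gamma)$, which contradicts $(*)$.
\end{proof}

\begin{definition}
A homotopy retract of $L$ is {\em adapted} to a defining system $t$ in $L$, and to its value, if $t(e_j)=i(sx_j)$ for all $j$ and $t(e_I)\in sA$ for $2\le|I|<k$.
\end{definition}

This is \cite[Def.~3.2]{BBMM}, with the condition on representatives made explicit. For such a retract the transferred structure satisfies
\begin{equation}\label{adap}
h(x_I)=0\quad\text{for }I\subsetneq[k],\qquad h(f)=sx,
\end{equation}
where $x$ is the value of $t$ \cite[Thm.~3.3]{BBMM}. We recall the reason. Let $t_0$ be the map in (\ref{rec}) and suppose inductively that $t_0(x_J)=t(e_J)$ for $J\subsetneq I$. Then $\lambda_{t_0}(x_I)=\lambda_t(e_I)$. For proper $I$ this equals $-\bar\partial t(e_I)$, whence $h(x_I)=0$ and $t_0(x_I)=t(e_I)$. For $I=[k]$ it represents $sx$.

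If $t=F\pi$ is a symmetric defining system in $L$ and $D=\pi(P')$, then
\begin{equation}\label{crit}
\text{$t$ has an adapted retract as soon as $\bar\partial F$ is injective on $D^{\ge2}$,}
\end{equation}
where $D^{\ge2}=D\cap\Lambda^{\ge2}sX$. Indeed, one can then choose $sA\supset F(D^{\ge2})$ and $sC\supset F(sX)$. This condition holds when the morphism $\cL(D)\to L$ given by $F$ is injective, since no non zero element of $D^{\ge2}$ is primitive.

\begin{theorem}\label{indep}
Let $L$ be a Quillen model. Assume that $x_1,\dots,x_k$ are linearly independent and that $X\cap[X,X]=0$. Then every defining system $\phi\colon\cL(P')\to L$ is injective and has an adapted retract. Consequently, $\cW$ is exactly the set of classes $\epsilon\,\ell_k(x_1,\dots,x_k)$ given by those retracts of $L$ whose brackets vanish on all proper subfamilies.
\end{theorem}

When $\cW\ne\emptyset$, the two assumptions together say that no $x_j$ lies in the subalgebra generated by the others. So this contains Theorem \ref{A}.

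\begin{proof}
Here $\pi$ is injective, so every defining system is symmetric and $D\cong P'$. We check $(*)$. Let $u_j=s^{-1}e_j$ and let $\gamma$ be a decomposable cycle of $\cL(P')$ in the degree of some $x_j$. This degree is less than $N-2$. In that range $\cL(P')$ has the same homology as the model $\cL(P)$ of the product of spheres, which is spanned by the classes of the $u_j$ and the $[u_j,u_j]$. Since $\gamma$ and all boundaries are decomposable, $\gamma$ is homologous to a combination of the $[u_j,u_j]$ alone. The class of $\phi(\gamma)$ therefore lies in $[X,X]$, and $(*)$ holds. Now apply Proposition \ref{inj}, (\ref{crit}) and (\ref{adap}).

For the remaining inclusion, suppose that $h(x_I)=0$ for all proper $I$. Then $t(e_j)=sx_j$ and $t(e_I)=0$ for $|I|\ge2$ is a defining system in the minimal model, with value $s^{-1}h(f)$.
\end{proof}

\begin{remark}
Example 3.8 of \cite{BBMM}, as stated in the arXiv version, asserts that no retract of a certain Quillen model detects a fourfold product of independent classes of degree $2$. Theorem \ref{indep} shows that this is not so. The element $v_{12}+z$ which is excluded there from $A$ is not a cycle, and it may be placed in $A$. Example \ref{nonfree} below exhibits the intended phenomenon in a DGL which is not free.
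\end{remark}

\begin{definition}
A family $x_1,\dots,x_k$ of non zero vectors is a {\em circuit} if it is linearly dependent and any $k-1$ of its members are independent. It is {\em admissible} if it is linearly independent, or it is a circuit of vectors of odd degree, or $k=3$ and $f\ne0$.
\end{definition}

This is condition (iii) of Theorem \ref{B}, which follows from the next result.

\begin{theorem}\label{class}
Let $x_1,\dots,x_k$ be non zero vectors spanning a positively graded space $X$.

{\rm(a)} If they are admissible, then $\cW\subset\cB$ for every DGL $L$ with $X\subset H$. If moreover $L$ is a Quillen model and $X\cap[X,X]=0$, every element of $\cW$ has an adapted retract of $L$.

{\rm(b)} If they are not admissible, there is a Quillen model with $X\subset H$, $[X,X]=0$ and $\cW\not\subset\cB$.
\end{theorem}

For independent classes, the inclusion $\cW\subset\cB$ is the Lie case of \cite[Thm.~B(ii)]{FM}.

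\begin{proof}
(a) We first show that each $x\in\cW$ is the value of a symmetric defining system in a minimal model. For independent classes this is clear.

For a circuit of odd degree, $\Lambda sX$ is the polynomial ring $\bq[e_1,\dots,e_k]$ modulo a linear form $\sigma$ involving all the variables. If a multiple $\sigma g\ne0$ is a combination of square free monomials, then $g$ has degree zero in every variable. So $\ker\pi$ is spanned by $\sigma$. As $t(e_j)=sx_j$, every defining system in a minimal model is symmetric.

In the remaining case $k=3$ and two classes are proportional. Multiplying one class by a non zero scalar multiplies $\cW$ and $\cB$ by that scalar, so we may assume that proportional classes are equal. Then Lemma \ref{basic}(iv) applies.

Lemma \ref{basic}(ii) now gives $\cW\subset\cB$. Composing with the quasi-isomorphism from the minimal model to $L$, we also obtain a symmetric defining system $F\pi$ in $L$ with value $x$. Assume that $L$ is free and $X\cap[X,X]=0$. We verify the condition in (\ref{crit}). Independent classes were treated in Theorem \ref{indep}. For a circuit, $(*)$ holds because $X$ is concentrated in the lowest degree of $\cL(D)$, where there are no decomposables.

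For $k=3$, apply Proposition \ref{inj} to the coalgebra $\bq\oplus sX$. Here $(*)$ is the hypothesis $X\cap[X,X]=0$, so $F$ embeds $\lib(X)$ in $L$. In particular $\lambda_F$ is injective on $\Lambda^2sX$. Since $D^{\ge2}\subset\Lambda^2sX$ and $\bar\partial F=-\lambda_F$ on $D^{\geq 2}$, we are done.

(b) It suffices to find a graded Lie algebra $L\supset X$ with zero differential, $[X,X]=0$ and $\cW\not\subset\cB$, and then to pass to $\cL\cC(L)$. In both constructions below all brackets are central and of degree $N-2$. Hence the Jacobi identity holds, and so do the equations $he^t(e_I)=0$ for proper $I$ and any $t$.

Suppose first that $f=0$, so that $\cB=\{0\}$. Choose a homogeneous linear form $\theta$ on $X$ with $\theta(x_k)=1$. Let $L=X\oplus\langle z,w\rangle$, with $|z|=N-n_k-1$, $|w|=N-2$, and with $[z,x]=\theta(x)w$, $x\in X$, as the only non trivial brackets. Put $t(e_j)=sx_j$, $t(e_{[k-1]})=sz$, and $t=0$ on the other words. The value is $\pm w\neq0$.

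Suppose now that $f\ne0$. Then $k\ge4$ and the family is dependent. It is not a circuit, as a circuit with $f\ne0$ has odd degree. So there is a homogeneous relation $\sum c_jx_j=0$ which omits some $x_l$. Multiplying by $sx_l$ gives a non trivial relation among words $x_I$ of length two and of some degree $p$. Let
$$\mathcal I=\{I\subset[k]\mid 2\le|I|\le k-2,\ n_I=p\},\qquad r=|\mathcal I|.$$
The words $x_I$, $I\in\mathcal I$, thus span a space of dimension less than $r$. Let $Z$ and $Z'$ have bases $\{z_I\}$ and $\{z'_I\}$ indexed by $\mathcal I$, of degrees $p-1$ and $N-p-1$ respectively. Put
$$L=X\oplus Z\oplus Z'\oplus(Z\otimes Z'),$$
with $[z,z']=z\otimes z'$, for $z\in Z$ and $z'\in Z'$, as the only non trivial brackets.

Define $t(e_j)=sx_j$. For $|I|\ge2$, let the $Z$-component of $s^{-1}t(e_I)$ be $z_I$ if $I\in\mathcal I$, let its $Z'$-component be $z'_{I^c}$ if $I^c\in\mathcal I$, and let all other components be zero. The value of $t$ is $\sum_{I\in\mathcal I}\pm z_I\otimes z'_I$, a tensor of rank $r$.

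On the other hand, $L$ is one of its own minimal models. For any $F$, the element $\delta e^F(f)$ is primitive by (\ref{coder}). Let $F_Z$ and $F_{Z'}$ be the components of $s^{-1}F$ in $Z$ and $Z'$. They vanish on $sX$, so (\ref{conj}) gives
$$s^{-1}h_F(f)=\sum_{I\in\mathcal I}\pm F_Z(x_I)\otimes F_{Z'}(x_{I^c}).$$
This tensor has rank less than $r$. Hence the value of $t$ is not in $\cB$.
\end{proof}

The condition $X\cap[X,X]=0$ is needed even for independent classes.

\begin{example}\label{square}
Let $L=\lib(u,v,z,a)$, with generators of degrees $1,3,4,5$, where $u,v,z$ are cycles and $\partial a=[u,v]$. The classes $x_1,x_2,x_3$ of $u,[u,u],v$ are linearly independent, and these are their only representatives. Since $[u,[u,u]]=0$ and $[[u,u],v]$ is a boundary, there is a defining system with $t(e_{12})=sz$. Dividing by the ideal generated by $u$ gives a morphism $L\to(\lib(v,z,a),0)$, which sends the value of this system to $\pm[z,v]\ne0$.

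For any retract, however, the map (\ref{rec}) vanishes on $sx_1sx_2$. So $\ell_3(x_1,x_2,x_3)$ is represented by a cycle in the ideal generated by $u$. No retract of $L$ recovers the value above.
\end{example}

\section{Whitehead products detected by $L_\infty$ structures}

Throughout this section $\cW\ne\emptyset$. Let $R\subset H$ be the span of the sets $\cW_I$ with $I\subsetneq[k]$. Thus $\cW$ is strictly defined if and only if $R=0$.

\begin{theorem}\label{dich}
{\rm(i)} If $R=0$, then $\cB\subset\cW$.

{\rm(ii)} Assume that $f\neq0$, that the distinct classes among the $x_j$ are linearly independent, and that $X\cap R=0$. If $R\ne0$, then $\cB=H_{N-2}$.
\end{theorem}

The condition $X\cap R=0$ holds if all the $x_j$ have the same degree. It also holds if the Hurewicz homomorphism is injective on $X$, since it kills Whitehead products. This gives Theorem \ref{C}.

Part (i) is the Lie counterpart of one inclusion in \cite{Markl}, and it contains \cite[Thm.~3.5]{BBMM}. Indeed, if $\ell_i=0$ for $i\le k-2$, every defining system of a proper subfamily $I$ has the value $s^{-1}h(x_I)$. So $\cW_I$ has a single element, which is $0$.

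\begin{proof}
In any minimal model, the system that vanishes on words of length at least two shows that
\begin{equation}\label{first}
\text{if $h(x_J)=0$ for all $J\subsetneq I$, then $s^{-1}h(x_I)\in\cW_I$.}
\end{equation}
Part (i) follows by induction on $|I|$.

For (ii), we first prove that $h(x_I)\neq0$ for some minimal model and some proper $I$. Suppose not, and fix a minimal model $\delta$. Then $\delta_F(x_I)=0$, and hence $he^F(x_I)=0$, for all $F$ and all proper $I$. Consider a decomposition
$$I=J_0\sqcup J_1\sqcup\dots\sqcup J_m,\qquad |J_a|\ge2\ \text{ for }a\ge1,$$
and elements $b_a\in(sH)_{n_{J_a}}$. Extend the distinct classes $x_j$ to a basis of $H$, and let $\theta_a\colon\Lambda^+sH\to\bq$ be the coefficient of $x_{J_a}$ in the resulting monomial basis. For scalars $\tau_a$ take
$$F=\mathrm{pr}_{sH}+\sum_{a=1}^m\tau_a\,\theta_a(\,\cdot\,)\,b_a .$$
The coefficient of $\tau_1\cdots\tau_m$ in the polynomial $he^F(x_I)$ is a sum over the decompositions of $I$ obtained from the given one by permuting equal classes. Repeated classes have even suspension, so all these terms coincide. They are equal to $\pm h(b_1\cdots b_m\,x_{J_0})$, which must therefore vanish. The suspended value of any defining system of the subfamily $I$ is a sum of terms of this form. Thus $R=0$, a contradiction.

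Take then a minimal model in which $h(x_I)\neq0$ for some proper $I$, and let $p$ be the least size of such an $I$. The component of $\delta f$ of length $k-p+1\ge2$ is
$$\sum_{|I|=p}\pm\,h(x_I)\,x_{I^c}.$$
By (\ref{first}) it lies in $sR\otimes\Lambda sX$, which embeds in $\Lambda sH$ because $X\cap R=0$. Terms which differ by a permutation of equal classes coincide, and otherwise the monomials $x_{I^c}$ are linearly independent. So the sum is not zero, and Lemma \ref{basic}(iii) concludes the proof.
\end{proof}

\begin{corollary}
Under the assumptions in the first sentence of Theorem {\rm\ref{dich}(ii)}, either every minimal model detects $\cW$, or every element of $\cW$ is recovered. The former holds if and only if $\cW$ is strictly defined or $\cW=H_{N-2}$.\hfill$\square$
\end{corollary}

In low orders, detection needs no assumption on the classes.

\begin{theorem}\label{four}
If $k\le4$, then $\cB\cap\cW\ne\emptyset$.
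\end{theorem}

\begin{proof}
For $k=3$ we have $R=0$, so let $k=4$. By Lemma \ref{basic} we may assume that $f\neq0$ and that $\delta f$ is primitive for every minimal model. It then suffices to find a symmetric defining system in a fixed minimal model. There $h(x_{ij})=0$, and a defining system is subject only to the four equations
\begin{equation}\label{eq3}
h(x_{ijl})\pm h\bigl(t(e_{ij})\,sx_l\bigr)\pm h\bigl(t(e_{il})\,sx_j\bigr)\pm h\bigl(t(e_{jl})\,sx_i\bigr)=0 .
\end{equation}
We take $t$ to be zero on words of length three, which do not appear in them.

Rescale so that proportional classes are equal. If the distinct classes are independent, use Lemma \ref{basic}(iv). Otherwise a minimal relation among them involves at least three. We may thus assume that $x_1,x_2,x_3$ are pairwise non proportional and that $n_1=n_2=n_3=n$, which is even because $f\ne0$. Let $X'$ be the span of the $x_j$ with $n_j=n$, and let $f'$ be the product of their suspensions. We claim that
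\begin{equation}\label{claim}
h(b\,sx)=0\quad\text{for all }b\in(sH)_{n+n_4}\text{ and }x\in X'.
\end{equation}

Let $\theta$ be a linear form on $\Lambda^2sX'$ if $n_4=n$, and on $sX'\cdot sx_4$ if $n_4\ne n$. Extend it by zero to the other monomials in a basis of $H$ compatible with $X'$ and $x_4$. Put $F=\mathrm{pr}_{sH}+\theta(\,\cdot\,)b$. At most one $sx_j$ is odd, so no Koszul signs occur below. By (\ref{conj}), $h_F(x_{ijl})=he^F(x_{ijl})$. Hence the length two component of $\delta_Ff-\delta f$, which vanishes by assumption, is
$$\sum\theta(x_{ij})\;h(b\,sx_l)\;sx_m .$$
The sum runs over $i<j$ and $l,m$ with $\{i,j,l,m\}=[4]$, and in its non zero terms $x_l,x_m\in X'$. The two factors $h(b\,sx_l)$ and $sx_m$ have different degrees, $2n+n_4-1$ and $n$, so we may apply a linear form $\xi$ on $sX'$ to the second one. This gives
$$h(b\,g)=0,\qquad g=\sum\theta(x_{ij})\,\xi(sx_m)\,sx_l .$$
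Regard $f'$ as a polynomial on the dual of $sX'$. As $\theta$ and $\xi$ vary, the elements $g$ include all its partial derivatives of order $\deg f'-1$. These span $sX'$. Otherwise $f'$ would be constant along some non zero direction, which is impossible for a product of linear forms spanning $sX'$. This proves (\ref{claim}).

Now take any solution of (\ref{eq3}). If $n_4=n$, then by (\ref{claim}) we may replace every $t(e_{ij})$ by zero, and the result is symmetric. If $n_4\ne n$, we may likewise replace $t(e_{14}),t(e_{24}),t(e_{34})$ by zero. The result is again symmetric, since $x_{12},x_{13},x_{23}$ are linearly independent in $\Lambda^2sX'$ and this space meets $sX'\cdot sx_4$ trivially.
\end{proof}

We close with two examples. The first shows that the minimal model in Theorem \ref{four} need not be transferred from the given DGL, and that freeness is needed in Theorem \ref{indep}.

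\begin{example}\label{nonfree}
Let $L$ have the following basis.
$$\begin{array}{c|ccccccccccc}
&a_1&a_2&z&a_3&\partial c&c&y&a_4&\partial c'&c'&w\\ \hline
\text{degree}&1&3&5&7&10&11&12&15&22&23&28
\end{array}$$
All basis elements but $c$ and $c'$ are cycles, and the non trivial brackets are
$$[a_2,a_3]=\partial c,\quad[a_3,a_4]=\partial c',\quad[a_1,c]=[z,a_3]=y,\quad[z,c']=w.$$
Brackets and boundaries are central cycles, so $L$ is a DGL. The classes $x_j$ of the $a_j$ are independent and $[X,X]=0$.

For degree reasons, a defining system vanishes on all words of length at least two except $e_{12},e_{23},e_{34}$. The equations for $\{2,3\}$ and $\{3,4\}$ force $t(e_{23})=\pm sc$ and $t(e_{34})=\pm sc'$. The equation for $\{1,2,3\}$ then forces $t(e_{12})=\pm sz$, and the remaining ones hold trivially. Thus $\cW$ consists of the single non zero class $\pm w$.

The only retract of $L$ has $A=\langle c,c'\rangle$. Its map (\ref{rec}) vanishes on every proper word $x_I$ of length at least two other than $x_{23}$ and $x_{34}$. Hence $\ell_4(x_1,x_2,x_3,x_4)=0\notin\cW$.
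\end{example}

The second example completes the proof of Theorem \ref{D}.

\begin{example}\label{five}
Let $k\ge5$ and $N=25+32(k-5)$. Consider the minimal Sullivan algebra $(\Lambda Z,d)$ with the following generators.
$$\begin{array}{c|cccccccc}
&\xi_1,\xi_2&\eta&b&\zeta&y_1&y_2&\eta_6,\dots,\eta_k&w\\ \hline
\text{degree}&2&8&10&11&19&17&32&N-1
\end{array}$$
Put $\xi=\xi_1+\xi_2$, $p=\xi_1^2+\xi_2^2$ and $r=\xi_1^2-\xi_1\xi_2+\xi_2^2$. The non zero differentials are
$$d\zeta=\xi b-p\eta,\quad dy_1=b^2,\quad dy_2=\eta b,\quad dw=r\,(\zeta b-\xi y_1+py_2)\,\eta_6\cdots\eta_k .$$
The factor in parentheses is a cocycle, so $d^2=0$. The dual coalgebra $(\Lambda sH,\delta)$, with $sH$ dual to $Z$, is a minimal model of the Quillen model $L=\cL(\Lambda sH,\delta)$. The space $H_{N-2}$ is one dimensional.

Let $sx_1,sx_2,sx_4,sx_5,sx_6,\dots,sx_k$ be the elements of the dual basis corresponding to $\xi_1,\xi_2,\eta,\zeta,\eta_6,\dots,\eta_k$, and let $x_3=x_1+x_2$. We claim that $\cW$ consists of one non zero class and that $\cB=\{0\}$.

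Dually, a defining system is an algebra morphism $\psi\colon\Lambda Z\to E$, with linear part prescribed by the $x_j$, such that $\psi(dZ)\subset\bq\,\alpha_1\cdots\alpha_k$. Up to a fixed sign, its value is the coefficient of $\alpha_1\cdots\alpha_k$ in $\psi(dw)$. The degrees force
$$\psi(\xi_1)=\alpha_1+\alpha_3,\quad\psi(\xi_2)=\alpha_2+\alpha_3,\quad\psi(\eta)=\alpha_4,\quad\psi(\zeta)=\alpha_5,\quad\psi(\eta_j)=\alpha_j,$$
and $\psi(b)=\beta\alpha_4$ with $\beta\in\langle\alpha_1,\alpha_2,\alpha_3\rangle$. A direct computation gives
$$\psi(p)=2\alpha_3\,\psi(\xi),\qquad\psi(r)=\alpha_1\alpha_3+\alpha_2\alpha_3-\alpha_1\alpha_2,$$
and
\begin{equation}\label{ann}
\psi(r)\psi(\xi_1)=\psi(r)\psi(\xi_2)=0 .
\end{equation}
Since $\alpha_4^2=0$, we have $\psi(dy_1)=\psi(dy_2)=0$. The only remaining equation is $\psi(d\zeta)=0$, that is, $(\beta-2\alpha_3)\psi(\xi)=0$. Multiplication by $\psi(\xi)=\alpha_1+\alpha_2+2\alpha_3$ is injective on $\langle\alpha_1,\alpha_2,\alpha_3\rangle$, so $\beta=2\alpha_3$ is its unique solution. By (\ref{ann}), the terms of $dw$ involving $y_1$ and $y_2$ are sent to zero. Therefore
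$$\psi(dw)=\psi(r)\,\alpha_5\,(2\alpha_3\alpha_4)\,\alpha_6\cdots\alpha_k=-2\,\alpha_1\cdots\alpha_k ,$$
which proves the claim about $\cW$.

Now let $\delta_F$ be any minimal model. Modulo $32$, each $n_I$ is either an even number between $0$ and $14$ or an odd number between $11$ and $25$. It follows that for a proper $I$ with $|I|\ge2$, the space $sH$ vanishes in degree $n_I-1$ unless $n_I=12$. In that case $5\notin I$ and $h_F(x_I)$ is a multiple of the odd element $sx_5$, so $h_F(x_I)\,x_{I^c}=0$. Hence $\delta_Ff$ is primitive, and $h_F(f)=he^F(f)$ by (\ref{conj}).

Up to sign, the coordinate of $he^F(f)$ is the coefficient of $\alpha_1\cdots\alpha_k$ in $\psi_0\sigma(dw)$, where $\psi_0$ and $\sigma$ are the duals of $\pi$ and $e^F$. The automorphism $\sigma$ fixes $\xi_1$ and $\xi_2$, so $\sigma(dw)$ is a multiple of $r$. The image of $\psi_0$ is generated by $\alpha_1+\alpha_3$, $\alpha_2+\alpha_3$ and $\alpha_4,\dots,\alpha_k$. By (\ref{ann}), $\psi_0\sigma(dw)$ is then the product of $\alpha_1\alpha_3+\alpha_2\alpha_3-\alpha_1\alpha_2$ and a polynomial in $\alpha_4,\dots,\alpha_k$. Such an element has no term in $\alpha_1\cdots\alpha_k$. Thus $\cB=\{0\}$.
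\end{example}

\begin{remark}
Example \ref{five} is the Sullivan minimal model of a simply connected space with finite dimensional rational homotopy. For this space, no DGL model and no homotopy retract detects the given Whitehead product. In order four, Proposition \ref{universal} and Theorem \ref{four} provide a detecting retract of $\cL\cC(L)$. We do not know whether, for arbitrary classes, every Quillen model has one.
\end{remark}

\end{document}
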